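\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\AA{{\mathcal A}}\def\BB{{\mathcal B}}\def\CC{{\mathcal C}}\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}\def\FF{{\mathcal F}}\def\MM{{\mathcal M}}\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}\def\PP{{\mathcal P}}\def\QQ{{\mathcal Q}}\def\TT{{\mathcal T}}
\newcommand{\Ser}{{\mathcal S}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\dq}{{/\mkern-6mu/}}
\newcommand{\inflation}{\rightarrowtail}
\newcommand{\deflation}{\twoheadrightarrow}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\smod}{mod}

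\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\title{Quotients of (one-sided) exact categories by arbitrary subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we describe the quotient of a (one-sided) exact category by an arbitrary subcategory $\AA$, thereby dropping all four percolating axioms of Henrard and van Roosmalen. The quotient is a full subcategory of a category of fractions built from bounded complexes, and the morphisms it annihilates are detected by block triangular complexes. This gives a sequence of axioms that is necessary and sufficient for the quotient functor to annihilate only the morphisms factoring through $\AA$.

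For a Serre subcategory of a hereditary exact category, the sequence reduces to one cancellation axiom, and under this axiom the quotient is the localization at the weak isomorphisms. In global dimension two, no finite set of first-order axioms can replace the sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gabriel's quotient of an abelian category by a Serre subcategory $\AA$ has three useful features: it is universal, its morphisms are fractions, and it annihilates exactly the morphisms that factor through $\AA$ \cite{Gabriel}. Cardenas \cite{Cardenas} and Schlichting \cite{Schlichting} carried these features over to exact categories, under additional conditions on $\AA$. Henrard and van Roosmalen weakened those conditions to the four axioms \textbf{P1}--\textbf{P4} of a \emph{deflation-percolating} subcategory, and allowed the ambient category to be one-sided exact. Their main result reads as follows (the terminology is recalled in \S\ref{sec:prelim}).

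\begin{theorem}[{\cite[theorem 1.2]{HvR}}]\label{thm:HvR}
For a deflation-percolating subcategory $\AA$ of a deflation-exact category $\CC$, the quotient $Q\colon\CC\to\CC/\AA$ exists among deflation-exact categories. Moreover,
\begin{enumerate}
\item the weak isomorphisms form a right multiplicative system $S_\AA$, and $\CC/\AA\simeq\CC[S_\AA^{-1}]$;
\item $Q(f)=0$ if and only if $f$ factors through $\AA$.
\end{enumerate}
\end{theorem}

For exact $\CC$, they obtain the quotient $\CC\dq\AA$ among exact categories as the exact hull of $\CC/\AA$. They also show that, without \textbf{P3} or \textbf{P4}, conflations need not remain kernel-cokernel pairs in $\CC[S_\AA^{-1}]$ \cite[examples 5.10 and 5.11]{HvR}. Later localization theories retain hypotheses of a similar kind. Nakaoka, Ogawa and Sakai \cite{NOS} assume a two-sided calculus of fractions modulo $\AA$. For exact $\infty$-categories, Winges \cite{Winges} treats filtering subcategories, and Harpaz and Marlowe \cite{HM} treat subcategories that are left and right special.

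In this paper, we impose no condition on $\AA$. The idea is to form the fractions in the homotopy category $\Kb(\CC)$. Let $\NN\subseteq\Kb(\CC)$ be the extension closure of the objects of $\AA$, the stalk complexes in non-zero degrees, and all shifts of conflations. Write $[\NN]$ for the ideal of morphisms factoring through $\NN$. Let $S_\NN$ consist of those morphisms whose two neighbours in a distinguished triangle lie in $[\NN]$.

\begin{theorem}\label{thm:A}
Let $\AA$ be any additive subcategory of any conflation category $\CC$.
\begin{enumerate}
\item The quotient $\CC/\AA$ among deflation-exact categories and the quotient $\CC\dq\AA$ among exact categories exist. The second is the exact hull of the first.
\item The set $S_\NN$ is a left and right multiplicative system in $\Kb(\CC)/[\NN]$. Both quotients are full subcategories of $(\Kb(\CC)/[\NN])[S_\NN^{-1}]$, and $Q$ sends an object to its stalk complex.
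\item $Q(f)=0$ if and only if $f$ factors through $\NN$, if and only if $f$ has finite length.
\end{enumerate}
\end{theorem}

Additivity of $\AA$ is no restriction, since closing $\AA$ under direct sums does not change the quotients. The \emph{length} of a morphism is defined inside $\CC$, by means of block triangular matrices (definition \ref{def:length}). Exact $\infty$-categories admit all small colimits, by an argument of Winges \cite[\S2]{HM}, so the bare existence of $\CC\dq\AA$ for exact $\CC$ is to be expected. The point of theorem \ref{thm:A} is that it describes the morphisms of the quotient and the kernel of $Q$, in the one-sided setting as well.

\subsection{Necessary and sufficient axioms}
Let $\K_r$ be the axiom that every morphism of length at most $r$ factors through $\AA$. By theorem \ref{thm:A}, assertion (2) of theorem \ref{thm:HvR} holds if and only if $\K_r$ holds for all $r$. One would prefer a finite list of axioms in the style of \textbf{P1}--\textbf{P4}. Two necessary conditions suggest themselves, for assertions (2) and (1) respectively.
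\begin{itemize}
\item[\textbf{C}] If $j$ is an inflation, $p$ is a deflation, and $jfp$ factors through $\AA$, then so does $f$.
\item[\textbf{F}] For each $f\colon X\to A$ with $A\in\AA$, there is a weak isomorphism $s$ with $fs=0$.
\end{itemize}
Our second result locates the global dimension at which finite lists cease to exist.

\begin{theorem}\label{thm:B}
Consider pairs $(\EE,\AA)$ consisting of an exact category and a Serre subcategory.
\begin{enumerate}
\item Let $\EE$ be hereditary. Assertion \textup{(2)} of theorem \ref{thm:HvR} holds if and only if \textup{\textbf{C}} holds. In that case, $\EE[S_\AA^{-1}]$ is exact and is the quotient. All assertions of theorem \ref{thm:HvR} hold if and only if \textup{\textbf{C}} and \textup{\textbf{F}} hold.
\item Restrict to categories $\EE$ with enough projectives and global dimension at most two. No finite set of first-order axioms characterizes the pairs satisfying assertion \textup{(2)} of theorem \ref{thm:HvR}. Nor does any characterize the pairs for which $\AA$ is the kernel of an exact functor.
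\item Among all pairs, no set of first-order axioms, finite or infinite, characterizes those satisfying all assertions of theorem \ref{thm:HvR}.
\end{enumerate}
\end{theorem}

For percolating subcategories, theorem \ref{thm:HvR} remains the more economical description of the quotient, and we do not reprove it. We make no claims about derived categories or $K$-theory of the quotients.

\subsection{Origin of the methods}
We pass through a universal abelian category, as Adelman \cite{Adelman} does for $\AA=0$. The system $S_\NN$ was introduced by Ogawa \cite{Ogawa}. Bondarko and Sosnilo \cite{BS} compute localizations of additive categories through the homotopy category. Our triangular criterion is modelled on the matrix criteria for Cohn localization \cite{Malcolmson}. Theorem \ref{thm:B}(2) is an analogue of the theorems of Malcev \cite{Malcev} and Cohn \cite{Cohn} that embeddability in a group, or in a skew field, is not finitely axiomatizable.

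\section{Preliminaries}\label{sec:prelim}

Categories are essentially small, except for abelian categories serving as targets of functors. Subcategories are full, additive and closed under isomorphisms.

\subsection{Conflation categories and their quotients}
We use the terminology of \cite{HvR}. A \emph{conflation category} is an additive category with a class of kernel-cokernel pairs $X\inflation Y\deflation Z$, closed under isomorphisms. It is \emph{deflation-exact} if $1_0$ is a deflation, deflations compose, and deflations admit pullbacks along all morphisms and are stable under them. In that case isomorphisms are deflations, and a pullback square of a deflation extends to a morphism of conflations that is the identity on kernels \cite[lemma 3.6, proposition 3.7]{HvR}. Hence exact functors to abelian categories preserve such squares.

An \emph{$\AA^{-1}$-inflation} is an inflation with cokernel in $\AA$, and \emph{$\AA^{-1}$-deflations} are defined dually. Their finite composites are the \emph{weak isomorphisms}; every exact functor vanishing on $\AA$ inverts them. The subcategory $\AA$ is \emph{Serre} if the middle term of a conflation lies in $\AA$ exactly when both outer terms do.

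Write $\Ex(\CC,\DD)$ for the category of exact functors and all natural transformations, and $\Ex_\AA(\CC,\DD)$ for the subcategory of functors vanishing on $\AA$. A functor $Q\in\Ex_\AA(\CC,\QQ)$ is the \emph{quotient among deflation-exact categories} if $\QQ$ is deflation-exact and
\[-\circ Q\colon\Ex(\QQ,\DD)\to\Ex_\AA(\CC,\DD)\]
is an equivalence for every deflation-exact $\DD$. Quotients among exact or abelian categories are defined in the same way. The \emph{exact hull} is the quotient by $0$ among exact categories.

The next lemma is a variation on \cite[proposition 4.6]{HvR}.

\begin{lemma}\label{lem:F}
In a deflation-exact category, $S_\AA$ is a right multiplicative system if and only if \textup{\textbf{F}} holds.
\end{lemma}

\begin{proof}
The Ore condition for $0\inflation A$ is \textbf{F}. Conversely, assume \textbf{F}. By induction, it suffices to check the Ore and cancellation conditions when $s$ is an $\AA^{-1}$-deflation or an $\AA^{-1}$-inflation. For a deflation $s$, the Ore square is a pullback. Moreover, $sf=0$ implies that $f$ factors through $\ker s\in\AA$, so a weak isomorphism annihilates $f$. For an inflation $s$ with cokernel $c$, cancellation is trivial. Given $f$ with the same target as $s$, choose $t\in S_\AA$ with $cft=0$; then $ft$ factors through $s$.
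\end{proof}

\subsection{Embeddings into abelian categories}
By an \emph{embedding} of a deflation-exact category $\DD$, we mean a fully faithful exact functor to an abelian category. If $\DD$ is exact, we require in addition that the functor reflects exactness and has extension-closed essential image.

The left exact additive functors $\DD^{\mathrm{op}}\to\mathsf{Ab}$ are the additive sheaves for the pretopology of deflations. They form an abelian category $\Lex\DD$, and the Yoneda functor $\yo\colon\DD\to\Lex\DD$ is an embedding; see \cite[appendix A]{Keller} and, for the one-sided case, \cite{Rosenberg}.

\begin{lemma}\label{lem:glue}
Every exact functor $U$ from a deflation-exact category $\DD$ to an abelian category $\MM$ factors as an embedding $e\colon\DD\to\MM'$ followed by an exact functor $\MM'\to\MM$.
\end{lemma}

\begin{proof}
The functor $U^*\colon\MM\to\Lex\DD$, $M\mapsto\Hom(U-,M)$, is left exact. Hence the category $\MM'$ of triples $(L,M,\mu\colon L\to U^*M)$ is abelian, with kernels and cokernels computed componentwise. Put $e(D)=(\yo D,UD,\mu_D)$, where $\mu_D$ corresponds to $1_{UD}$. This functor is exact, and its second component is $U$. A morphism with source $e(D)$ is determined by its first component, which is arbitrary, so $e$ is fully faithful.

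Let $\DD$ be exact. Then $e$ reflects exactness because $\yo$ does. If $E$ is an extension of $e(D'')$ by $e(D')$, its first component comes from a conflation $D'\inflation D\deflation D''$. The resulting morphism $e(D)\to E$ is a morphism of extensions, hence an isomorphism.
\end{proof}

\subsection{The Freyd category}
For a triangulated category $\TT$, the category $\smod\TT$ of finitely presented functors is abelian. The objects $\yo X$ are projective and injective, and every object is the image of some $\yo(f)$. Restriction along $\yo$ is an equivalence from exact functors $\smod\TT\to\MM$ to homological functors $\TT\to\MM$, for each abelian $\MM$ \cite[chapter 5]{Neeman}.

We also use homotopy pushouts \cite[\S1.4]{Neeman}. The homotopy pushout of $x\colon X\to Y$ and $b\colon X\to Z$ is the cone of $\binom{x}{-b}$. It is a weak pushout, and parallel sides of the square have the same cone.

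\section{Localizations at extension-closed subcategories}\label{sec:tri}

In this section, $\TT$ is a triangulated category and $\NN\subseteq\TT$ is an extension-closed subcategory. We compare the localization at $S_\NN$ with a Serre quotient of $\smod\TT$. Lemma \ref{lem:serre} is an instance of Krause's description of Serre subcategories of $\smod\TT$ by ideals \cite{Krause}, and the calculus of fractions is due to Ogawa \cite{Ogawa}. We give proofs because we need the comparison.

Let $\Ser\subseteq\smod\TT$ consist of the subquotients of the objects $\yo N$ with $N\in\NN$. Suppose $M\subseteq\yo N/L$. Since representables are projective and injective, we obtain two facts.
\begin{itemize}
\item[(a)] Each morphism $\yo X\to M$ vanishes on $\ker\yo(a)$ for some $a\colon X\to N$.
\item[(b)] Each composite $\yo X\to M\to\yo Y$ is represented by a morphism in $[\NN]$.
\end{itemize}

\begin{lemma}\label{lem:serre}
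The subcategory $\Ser$ is a Serre subcategory, and $\im\yo(f)\in\Ser$ if and only if $f\in[\NN]$.
\end{lemma}

\begin{proof}
The second claim follows from (b). For the first, let $0\to M'\to M\to M''\to0$ be exact with $M',M''\in\Ser$, and write $M=\im\yo(f)$ with $f\colon X\to Y$. Apply (a) to $\yo X\to M''$, and complete the resulting morphism to a triangle $X_1\xrightarrow{x}X\to N''\to\Sigma X_1$. Then $\yo(fx)$ factors through $M'$. By (b), $fx=cb$ for some $b\colon X_1\to N'$ with $N'\in\NN$. Thus $f$ factors through the homotopy pushout of $x$ and $b$, which is an extension of $N''$ by $N'$. Hence $f\in[\NN]$ and $M\in\Ser$.
\end{proof}

Put $\BB=(\smod\TT)/\Ser$. The induced functor $H\colon\TT\to\BB$ is the universal homological functor vanishing on $\NN$; in particular, the construction is self-dual. By lemma \ref{lem:serre}, $H(f)=0$ if and only if $f\in[\NN]$. Consequently, $H(s)$ is invertible if and only if $s\in S_\NN$.

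\begin{lemma}\label{lem:cover}
Given an epimorphism $E\to HX$, respectively a morphism $\varphi\colon HX\to HY$, there is a triangle
\begin{equation}\label{eq:tri}
\Sigma^{-1}N\xrightarrow{w}X_1\xrightarrow{x}X\xrightarrow{a}N\qquad(N\in\NN)
\end{equation}
such that $H(x)$ lifts to $E$, respectively $\varphi H(x)=H(f_1)$ for some $f_1\colon X_1\to Y$.
\end{lemma}

\begin{proof}
Morphisms in a Serre quotient are right fractions. So the epimorphism is, up to an isomorphism of its source, induced by some $\sigma\colon M\to\yo X$ with $\coker\sigma\in\Ser$. Likewise $\varphi=\tau\sigma^{-1}$, with such a $\sigma$ and some $\tau\colon M\to\yo Y$. Apply (a) to $\yo X\to\coker\sigma$ to obtain $a$. Then $\im\yo(x)\subseteq\im\sigma$, so $\yo(x)=\sigma\lambda$ by projectivity. In the second case, let $f_1$ represent $\tau\lambda$.
\end{proof}

\begin{proposition}\label{prop:fractions}
The set $S_\NN$ is a left and right multiplicative system in $\TT/[\NN]$. The functor $(\TT/[\NN])[S_\NN^{-1}]\to\BB$ induced by $H$ is fully faithful, and its essential image is closed under extensions.
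\end{proposition}

\begin{proof}
Let $\varphi\colon HX\to HY$, and choose \eqref{eq:tri} and $f_1$ as in lemma \ref{lem:cover}. As $H(f_1w)=0$, we have $f_1w=cb$ for some $b\colon\Sigma^{-1}N\to N'$ with $N'\in\NN$. The homotopy pushout $X'$ of $w$ and $b$ comes with a morphism $v\colon X_1\to X'$ and a triangle
\[N'\to X'\xrightarrow{s}X\to\Sigma N',\]
where $sv=x$ and the last morphism factors through $N$. Hence $s\in S_\NN$. Choose $f\colon X'\to Y$ with $fv=f_1$. Since $H(x)$ is epic, so is $H(v)$, and therefore $\varphi=H(f)H(s)^{-1}$. Dually, $\varphi$ is a left fraction.

The functor $\TT/[\NN]\to\BB$ is faithful and inverts $S_\NN$, so the cancellation conditions hold. Rewriting a left fraction as a right fraction, and conversely, gives the Ore conditions. Full faithfulness follows.

Finally, let $0\to HY\to E\to HX\to0$ be exact. Choose \eqref{eq:tri} with a lift $HX_1\to E$ of $H(x)$. This lift induces $\psi\colon H\Sigma^{-1}N\to HY$. Write $\psi$ as a left fraction and replace $Y$ by the target of the denominator, so that $\psi=H(g)$. Let $Z$ be the homotopy pushout of $w$ and $g$. Since $HN=0$, the object $HZ$ is the pushout of $H(w)$ and $H(g)$, and $HX=\coker H(w)$. We obtain an exact sequence $HY\to HZ\to HX\to0$ mapping to the given extension, with identities on the outer terms. Thus $HY\to HZ$ is monic and $HZ\cong E$.
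\end{proof}

\section{Quotients of conflation categories}\label{sec:quot}

In this section, $\CC$ is a conflation category and $\AA\subseteq\CC$ is any subcategory. We apply \S\ref{sec:tri} to $\TT=\Kb(\CC)$ and the subcategory $\NN$ from the introduction, and we write $Q=H|_\CC$. We first show that $\BB$ is the quotient among abelian categories, and then find the other two quotients inside $\BB$.

\subsection{The abelian quotient}

\begin{proposition}\label{prop:abelian}
The functor $Q\colon\CC\to\BB$ is the quotient by $\AA$ among abelian categories, and $H(M)\cong H^0(QM)$ naturally in $M\in\Kb(\CC)$.
\end{proposition}

\begin{proof}
Let $G\colon\Kb(\CC)\to\MM$ be homological and vanish on $\Sigma^n\CC$ for all $n\neq0$. Then $G$ vanishes on complexes concentrated in positive degrees and on complexes concentrated in negative degrees. Consider the triangles of brutal truncations
\[M^{\geq1}\to M^{\geq0}\to M^0\to\Sigma M^{\geq1},\qquad \Sigma^{-1}M^{\leq-1}\to M^{\geq0}\to M\to M^{\leq-1}.\]
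The first identifies $G(M^{\geq0})$ with the kernel of $G(M^0)\to G(\Sigma M^{\geq1})$, and the same argument embeds $G(\Sigma M^{\geq1})$ into $G(M^1)$. Dually, $G(M^{-1})\to G(\Sigma^{-1}M^{\leq-1})$ is epic. The second triangle now gives $G(M)\cong\ker G(d^0)/\im G(d^{-1})$, naturally in $M$ and $G$.

Thus restriction identifies such functors $G$ with additive functors $F\colon\CC\to\MM$, the inverse being $F\mapsto H^0(F-)$. Under this identification, $G$ vanishes on $\NN$ if and only if $F$ is exact and vanishes on $\AA$. The result follows from the universal property of $H$.
\end{proof}

\subsection{The deflation-exact and the exact quotient}

\begin{construction}
Let $\CC\dq\AA$ be the extension closure of $Q(\CC)$ in $\BB$, with the induced exact structure.

Consider pairs $(\OO,\PP)$, where $\OO\subseteq\BB$ is a subcategory containing $Q(\CC)$, and $\PP$ is a class of epimorphisms of $\BB$ between objects of $\OO$. Call the pair \emph{closed} if
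\begin{itemize}
\item $\PP$ is closed under composition, and contains the isomorphisms of $\OO$ and the images of the deflations of $\CC$;
\item the pullback in $\BB$ of a member of $\PP$ along a morphism of $\OO$ has its source in $\OO$ and belongs to $\PP$.
\end{itemize}
The category $\CC\dq\AA$ with its deflations is a closed pair, and intersections of closed pairs are closed. Let $(\CC/\AA,\PP)$ be the smallest closed pair. Pulling back along $0\to Z$ shows that $\CC/\AA$ contains the kernels of the members of $\PP$. Hence $\CC/\AA$ is a deflation-exact category with deflations $\PP$, and $Q\colon\CC\to\CC/\AA$ is exact.
\end{construction}

\begin{lemma}\label{lem:transport}
Let $e\colon\DD\to\MM$ be an embedding of a deflation-exact category. Let $G\colon\BB\to\MM$ be exact, with $GQ\cong eF$ for some $F\in\Ex(\CC,\DD)$. Then $G|_{\CC/\AA}\cong e\overline F$ for some $\overline F\in\Ex(\CC/\AA,\DD)$. If $\DD$ is exact, the same holds for $\CC\dq\AA$.
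\end{lemma}

\begin{proof}
Identify $\DD$ with its essential image. Put $\OO=G^{-1}(\DD)$, and let $\PP$ consist of the epimorphisms in $\BB$ between objects of $\OO$ that $G$ sends to deflations of $\DD$. The pair $(\OO,\PP)$ is closed, since $G$ preserves pullbacks and $e$ is full and preserves pullbacks of deflations. This proves the first claim. If $\DD$ is exact, then $\OO$ is extension-closed and $e$ reflects exactness, which proves the second.
\end{proof}

\begin{theorem}\label{thm:quot}
The functors $\CC\to\CC/\AA$ and $\CC\to\CC\dq\AA$ are the quotients by $\AA$ among deflation-exact and among exact categories, respectively.
\end{theorem}

\begin{proof}
Let $\iota\colon\QQ\to\BB$ be the inclusion of either category. We claim that every exact functor $G$ from $\QQ$ to an abelian category $\MM$ extends, up to isomorphism, to an exact functor on $\BB$. We use a retraction argument like that of Winges in \cite[\S2]{HM}.

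Apply lemma \ref{lem:glue} to $(G,\iota)\colon\QQ\to\MM\times\BB$. We obtain an embedding $e\colon\QQ\to\MM'$ and exact functors $\pi_1,\pi_2$ on $\MM'$ with $\pi_1e=G$ and $\pi_2e=\iota$. By proposition \ref{prop:abelian}, $eQ$ extends to an exact functor $\sigma\colon\BB\to\MM'$, and $\pi_2\sigma\cong1_\BB$. By lemma \ref{lem:transport}, $\sigma\iota\cong e\Theta$ for some $\Theta\colon\QQ\to\QQ$. Then $\iota\cong\pi_2\sigma\iota\cong\iota\Theta$, so $\Theta\cong1$. Hence $\pi_1\sigma\iota\cong G$, which proves the claim.

Now consider the restriction functors
\[\Ex(\BB,\MM)\to\Ex(\QQ,\MM)\xrightarrow{\rho}\Ex_\AA(\CC,\MM).\]
The composite is an equivalence and the first functor is essentially surjective, so $\rho$ is full. Let $\eta$ be a natural transformation with $\rho(\eta)=0$. View it as an exact functor from $\QQ$ to the arrow category of $\MM$. By the claim, $\eta$ extends, up to isomorphism, to a transformation between exact functors on $\BB$. This extension vanishes on $\CC$, so it is zero. Hence $\rho$ is faithful.

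Finally, let $\DD$ be deflation-exact, respectively exact, and take $\MM=\Lex\DD$. By the above, $\Ex(\QQ,\DD)\to\Ex_\AA(\CC,\DD)$ is fully faithful. It is essentially surjective by proposition \ref{prop:abelian} and lemma \ref{lem:transport}.
\end{proof}

Comparing universal properties shows that $\CC\dq\AA$ is the exact hull of $\CC/\AA$. By proposition \ref{prop:fractions}, both categories lie in the essential image of $H$. This proves parts (1) and (2) of theorem \ref{thm:A}.

\section{The kernel of the quotient functor}\label{sec:kernel}

We keep the notation of \S\ref{sec:quot}, and describe the kernel of $Q$ without leaving $\CC$.

\begin{definition}\label{def:length}
The \emph{elementary sequences} are the three-term complexes
\[0\to A\to0,\quad M\to0\to0,\quad0\to0\to M,\quad0\to X\to Y,\quad X\to Y\to Z,\quad Y\to Z\to0,\]
where $A\in\AA$, $M\in\CC$, and $X\inflation Y\deflation Z$ is a conflation. A \emph{triangular sequence with $r$ blocks} is a complex
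\[\bigoplus_{i=1}^rU_i\xrightarrow{\ d\ }\bigoplus_{i=1}^rV_i\xrightarrow{\ e\ }\bigoplus_{i=1}^rW_i\]
in which $d$ and $e$ are upper triangular and each diagonal block $U_i\to V_i\to W_i$ is elementary. The \emph{length} of a morphism $f$ is the least $r\geq1$ for which $f=hg$, with $eg=0$ and $hd=0$, for some triangular sequence with $r$ blocks. If there is no such $r$, the length is infinite.
\end{definition}

Composing with other morphisms does not increase the length. Lower bounds come from the following form of Kelly's ghost lemma \cite{Kelly}.

\begin{lemma}\label{lem:ghost}
Let $F_0\xrightarrow{\theta_1}F_1\to\cdots\xrightarrow{\theta_r}F_r$ be natural transformations between exact functors from $\CC$ to an abelian category. Assume that each $\theta_i$ is zero on the objects of $\AA$. If $f$ has length at most $r$, then $\theta_r\cdots\theta_1\circ F_0(f)=0$.
\end{lemma}

\begin{proof}
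For an elementary sequence $E$, the middle homology of $F_iE$ is either $0$ or $F_iA$ with $A\in\AA$, so each $\theta_i$ vanishes on it. A triangular sequence $E$ with at most $r$ blocks has a degreewise split filtration with at most $r$ elementary subquotients. By induction and the long exact homology sequence, $\theta_r\cdots\theta_1$ vanishes on the middle homology of $F_0E$. If $f=hg$ as in definition \ref{def:length}, then $F_i(f)$ factors through the middle homology of $F_iE$, compatibly with the $\theta_i$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}\textup{(3)}]
By lemma \ref{lem:serre}, $Q(f)=0$ if and only if $f$ factors through some $N\in\NN$. Assume that it does. In $\Kb(\CC)$, the object $N$ is isomorphic to an iterated mapping cone of generators of $\NN$. So we may assume that its differentials are upper triangular, with generators on the diagonal. Then $N^{-1}\to N^0\to N^1$ is a triangular sequence. The two chain maps give $f=hg$ with $d^0g=0$ and $hd^{-1}=0$, so $f$ has finite length. For the converse, apply lemma \ref{lem:ghost} with $F_i=Q$ and $\theta_i=1$.
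\end{proof}

We obtain two sequences of axioms.
\begin{itemize}
\item[$\K_r$] Every morphism of length at most $r$ lies in $[\AA]$.
\item[$\K^0_r$] Every object whose identity has length at most $r$ lies in $\AA$.
\end{itemize}

\begin{corollary}\label{cor:axioms}
The morphisms annihilated by $Q$ are exactly those in $[\AA]$ if and only if $\K_r$ holds for all $r$. The subcategory $\AA$ is the kernel of an exact functor to a deflation-exact category if and only if $\K_r^0$ holds for all $r$.
\end{corollary}

\begin{proof}
This follows from theorem \ref{thm:A}, since such a functor factors through $Q$.
\end{proof}

\begin{remark}\label{rem:K2}
Axiom $\K_2$ implies \textbf{C}. Indeed, let $p\colon X'\deflation X$ be a deflation, and suppose $fp=\beta\alpha$ with $\alpha\colon X'\to A\in\AA$. The sequence $X'\to A\oplus X\to0$ with $d=\binom{-\alpha}{p}$ has two blocks. Taking $g=\binom01$ and $h=(\beta\ f)$ shows that $f$ has length at most two. Inflations are treated dually.
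\end{remark}

\section{Hereditary exact categories}\label{sec:her}

In this section, $\EE$ is an exact category with $\Ext^n=0$ for $n\geq2$, and $\AA\subseteq\EE$ is extension-closed. No filtering condition is assumed.

\begin{theorem}\label{thm:her}
We have $Q(f)=0$ if and only if $jfp\in[\AA]$ for some inflation $j$ and some deflation $p$. If \textup{\textbf{C}} holds, then:
\begin{enumerate}
\item $\EE[S_\AA^{-1}]\to\EE\dq\AA$ is an equivalence, and $\EE/\AA=\EE\dq\AA$;
\item every morphism of $\EE[S_\AA^{-1}]$ has the form $j^{-1}fq^{-1}$, with $j$ an $\AA^{-1}$-inflation and $q$ an $\AA^{-1}$-deflation;
\item every conflation of $\EE\dq\AA$ is isomorphic to the image of a conflation of $\EE$.
\end{enumerate}
\end{theorem}

Together with lemma \ref{lem:F}, this proves theorem \ref{thm:B}(1).

\begin{proof}
By proposition \ref{prop:abelian}, $H$ descends to a homological functor on $\Db(\EE)$. We work in $\Db(\EE)$, where $\EE$ is a full subcategory and $\Hom(X,\Sigma^nY)=\Ext^n(X,Y)$. We write $\mathcal X*\mathcal Y$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. Let $\DD_{<0}$ and $\DD_{>0}$ be the extension closures of the $\Sigma^n\EE$ with $n<0$ and with $n>0$, respectively.

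\emph{Step 1: the shape of $\NN$.} For $m>n$, every object of $\Sigma^m\EE*\Sigma^n\EE$ splits, because $\Ext^{m-n+1}=0$. We can therefore reorder the factors of an iterated extension. As $\AA*\AA=\AA$, the image of $\NN$ lies in $\DD_{<0}*\AA*\DD_{>0}$. So each $N\in\NN$ has triangles
\[N_1\to N\to N_+\to\Sigma N_1,\qquad N_-\to N_1\to A\to\Sigma N_-,\]
with $N_-\in\DD_{<0}$, $A\in\AA$ and $N_+\in\DD_{>0}$. A class in $\Ext^1(X,E)$ is annihilated by the deflation of a conflation representing it. By induction, every morphism from $X\in\EE$ to $\DD_{>0}$ is annihilated by a deflation $X'\deflation X$. Dually, every morphism from $\DD_{<0}$ to $Y\in\EE$ is annihilated by an inflation.

\emph{Step 2: the kernel.} If $Q(f)=0$, then $f$ factors through some $N\in\NN$. By step 1, $fp$ factors through $N_1$ for some deflation $p$, and then $jfp$ factors through $A$ for some inflation $j$. The converse holds because $Q(j)$ is monic and $Q(p)$ is epic. From now on we assume \textbf{C}, so that the kernel of $Q$ is $[\AA]$.

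\emph{Step 3: fullness.} Consider a triangle \eqref{eq:tri} with $X\in\EE$. By step 1, there is a deflation $p\colon X'\deflation X$ such that $ap$ lifts to $N_1$. Complete the lift to a triangle
\[\Sigma^{-1}N_1\xrightarrow{w'}X_2\xrightarrow{x'}X'\to N_1.\]
Then $px'=xv$ for some $v$. Moreover, $H(x')$ is invertible, since $H$ annihilates $N_1$ and $\Sigma^{-1}N_1$.

Given $\varphi\colon QX\to QY$, choose \eqref{eq:tri} and $f_1$ as in lemma \ref{lem:cover}. By heredity, $\Hom(\Sigma^{-1}N_-,Y)=0$. So $f_1vw'$ factors through a morphism $\Sigma^{-1}A\to Y$, and is annihilated by the corresponding $\AA^{-1}$-inflation $j\colon Y\inflation Y'$. Hence $jf_1v=f'x'$ for some $f'\colon X'\to Y'$, and $Q(j)\varphi Q(p)=Q(f')$.

Let $k\colon K\inflation X'$ be the kernel of $p$. Then $Q(f'k)=0$, so $f'k$ factors through some $\alpha\colon K\to A'\in\AA$. Pushing out along $\alpha$ gives a conflation $A'\inflation P\overset{q}{\deflation}X$ and morphisms $\pi\colon X'\to P$ and $f\colon P\to Y'$, with $q\pi=p$ and $f\pi=f'$. As $Q(q)$ is invertible, $Q(\pi)$ is epic. Therefore $\varphi=Q(j)^{-1}Q(f)Q(q)^{-1}$.

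\emph{Step 4: extensions.} Let $0\to QY\to E\to QX\to0$ be exact in $\BB$. By lemma \ref{lem:cover} and the first paragraph of step 3, there is a conflation $\xi\colon K\inflation X'\overset{p}{\deflation}X$ such that $Q(p)$ lifts to $E$. The extension is thus the pushout of $Q(\xi)$ along a morphism $QK\to QY$, which we write as $Q(j)^{-1}Q(f)Q(q)^{-1}$. Since $\Ext^2=0$, we have $\xi=q_*\xi'$ for some $\xi'$. The extension is then isomorphic to $Q(f_*\xi')$. Hence the essential image of $Q$ is extension-closed. This proves (3), and it follows that $\EE/\AA=\EE\dq\AA$.

\emph{Step 5: faithfulness.} The $\AA^{-1}$-deflations are stable under composition and pullback, and the dual holds for $\AA^{-1}$-inflations. Let $q$ be an $\AA^{-1}$-deflation, and let $j$ be an $\AA^{-1}$-inflation that can be composed after it. Since $\Ext^2=0$, the extension class of $j$ lifts along $q$. This gives $jq=q'j'$, with $j'$ an $\AA^{-1}$-inflation and $q'$ an $\AA^{-1}$-deflation. It follows that the morphisms $j^{-1}fq^{-1}$ of $\EE[S_\AA^{-1}]$ are closed under composition, which proves (2). Two parallel morphisms can be written with the same $j$ and $q$, by taking a pushout and a pullback.

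It remains to show that $Q(f)=Q(f')$ implies $f=f'$ in $\EE[S_\AA^{-1}]$. Write $f-f'=\beta\alpha$ with $\alpha\colon X\to A\in\AA$. The morphisms $\binom1\alpha$ and $\binom10$ are sections of the weak isomorphism $X\oplus A\to X$, so they agree in the localization. Composing with $(f'\ \beta)$ gives the claim. Steps 3--5 together prove (1).
\end{proof}

\section{Examples and applications}\label{sec:ex}

We construct pairs that satisfy arbitrarily many of the axioms of \S\ref{sec:kernel}, but not all of them. We then deduce parts (2) and (3) of theorem \ref{thm:B}. Let $k$ be a field and let $n\geq3$.

\subsection{A Serre subcategory that is not a kernel}

\begin{proposition}\label{prop:obj}
There is a Serre subcategory $\AA\neq\EE$ of an exact category $\EE$ that satisfies $\K_r^0$ for $2r<n$, and for which $\EE\dq\AA=0$.
\end{proposition}

\begin{proof}
Let $\Lambda=k[t,u]/(tu,u^2-t^n)$. Put $A=\Lambda/(t)\cong u\Lambda$ and $X=\Lambda/(u)\cong t\Lambda$, so that $A=k[u]/(u^2)$ and $X=k[t]/(t^n)$. Let $\EE$ be the extension closure of $A$ and $X$ among $\Lambda$-modules, and let $\AA$ be that of $A$.

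We claim that each $M\in\AA$ satisfies $t^2M=0$ and $\ker u=uM$. Arguing by induction, let $0\to M'\to M\to A\to0$ be exact, with $M'$ satisfying the claim. Then $tM\subseteq M'\cap\ker u=uM'$, so $t^2M=0$ and $u^2M=t^nM=0$. The differential $u$ is exact on $M'$ and on $A$, hence on $M$. This proves the claim.

Every object of $\EE$ outside $\AA$ has $X$ as a subquotient, so it is not annihilated by $t^{n-1}$. Thus $\AA$ is a Serre subcategory. Apply lemma \ref{lem:ghost} to the forgetful functor, with $\theta_i=t^2$. If $1_M$ has length at most $r$, then $t^{2r}M=0$, which gives $\K_r^0$ for $2r<n$.

Finally, multiplication by $t$ on $X$ is the weak isomorphism $X\inflation\Lambda\deflation X$. It is nilpotent, so $QX=0$ and the quotient vanishes.
\end{proof}

\subsection{A long morphism}\label{sub:long}

\begin{proposition}\label{prop:mor}
There is a Serre subcategory $\AA$ of an exact category $\EE$ that satisfies $\K_r$ for $r<n$, and a morphism $f\notin[\AA]$ with $Q(f)=0$.
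\end{proposition}

By remark \ref{rem:K2}, this shows that \textbf{C} does not suffice outside the hereditary case.

\begin{proof}
Consider the quiver
\[0\xrightarrow{t}1\xrightarrow{t}\cdots\xrightarrow{t}n\longrightarrow a\longleftarrow b\longleftarrow c\longrightarrow d\longrightarrow e,\]
with an additional vertex $i'$ and an arrow $u\colon i\to i'$ for each $1\leq i\leq n-1$. We take finite-dimensional representations in which each composite $i-1\to i\to i'$ is zero. Write $[v,w]$ for the representation with $k$ at the displayed vertices from $v$ to $w$ and identity maps between them. Put $W=[0,b]$ and $T=[b,e]$. Then $\Hom(W,T)=kf$, where $f$ is the identity at $b$.

\emph{Step 1: the category.} Let $\EE_0$ consist of the representations $E$ such that
\begin{itemize}
\item[(i)] $(t,u)\colon E_i\to E_{i+1}\oplus E_{i'}$ is injective for $1\leq i\leq n-1$;
\item[(ii)] $E_b\to E_a$ is injective;
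\item[(iii)] $E_c\to E_b$ is surjective.
\end{itemize}
This class is closed under extensions. Note that $W$ fails only (iii), and $T$ fails only (ii).

For $0\leq j\leq n-1$, let $G_j(E)=E_j\times_{E_a}E_b$. These functors are representable, and $G_0=\Hom(W,-)$. Call a short exact sequence a conflation if it stays exact under all $G_j$ and under $\Hom(T,-)$, $\Hom(-,W)$ and $\Hom(-,T)$. This defines an exact structure \cite[\S1]{DRSS}, in which $W$ and $T$ are projective and injective. Hence the objects $E\oplus W^p\oplus T^q$ with $E\in\EE_0$ form an extension-closed subcategory $\EE$. Let
\[\AA=\{E\in\EE\mid E_n=E_d=0\}\subseteq\EE_0.\]
It is the kernel of an exact functor, and so it is a Serre subcategory.

\emph{Step 2: some conflations.} Put $Y_0=[0,e]$. For $1\leq i\leq n-1$, let $Y_i$ be $[i,e]$ with an additional $k$ at $i'$ and $u=1$. Let $A_i=Y_i/[i+1,e]$, and let $S_{i'}$ be the simple representation at $i'$. The following sequences are exact, have their terms in $\EE_0$, and have one outer term in $\AA$:
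\begin{align*}
&\textup{(E1)}\quad [i+1,e]\to Y_i\to A_i\quad(0\leq i<n),&&\textup{(E2)}\quad S_{i'}\to Y_i\to[i,e]\quad(1\leq i<n),\\
&\textup{(E3)}\quad [a,a]\to[n,a]\oplus[a,e]\to[n,e],&&\textup{(E4)}\quad [e,e]\to[a,e]\to[a,d],\\
&\textup{(E5)}\quad [a,d]\to[a,c]\oplus[c,d]\to[c,c].
\end{align*}
We check that they are conflations.
\begin{itemize}
\item If $E_b\to E_a$ is bijective, then $G_j(E)=E_j$. This covers all sequences but (E3), where $G_j([n,e])=0$.
\item A morphism $E\to T$ is a pair of linear forms on $E_b$ and $E_e$ that agree on $E_c$. If $E_c\to E_b$ is bijective, then $\Hom(E,T)=E_e^*$. This covers all sequences but (E5), where $\Hom([a,d],T)=0$.
\item As $T$ is generated at $c$ and $T_a=0$, we have $\Hom(T,E)=0$ when $E_c\to E_a$ is injective. This covers all right-hand terms but that of (E5), where $T\to[c,c]$ lifts to $[c,d]$.
\item As $W$ has socle $[a,a]$ and $W_c=0$, we have $\Hom(E,W)=0$ when $E_c\to E_a$ is surjective. This covers all left-hand terms but that of (E3), where $[a,a]\to W$ extends to $[n,a]$.
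\end{itemize}

\emph{Step 3: $Q(f)=0$.} Consider the inclusions $\gamma,\delta,\iota$ of $W$, $[n,a]$, $[a,e]$ into $[0,e]$, and the projections $\eta,\varepsilon$ of $[0,e]$ onto $T$, $[c,d]$. We have $f=\eta\gamma$, and $\varepsilon\gamma$, $\varepsilon\delta$, $\eta\delta$ are zero. By (E1)--(E3), the morphism $(\delta\ \iota)$ is a weak isomorphism. By (E4) and (E5), and since $[a,c]\in\AA$, so is $\varepsilon\iota$. Write $Q(\gamma)=Q(\delta)\lambda+Q(\iota)\mu$. Composing with $Q(\varepsilon)$ gives $\mu=0$, and hence $Q(f)=0$.

\emph{Step 4: $f$ has length at least $n$.} If $E$ satisfies (i) and $E_n=0$, then all maps $t$ of $E$ vanish. Indeed, if $t$ vanishes on $E_i$ with $1\leq i<n$, then $u$ is injective on $E_i$, and the relation forces $t$ to vanish on $E_{i-1}$.

Define $\theta_j\colon G_{j-1}\to G_j$ by $(m,x)\mapsto(tm,x)$, for $1\leq j\leq n-1$. On $E\in\AA$ we have $tm=0$. Also $x=0$, since $E_n=0$ and (ii) holds. So each $\theta_j$ vanishes on $\AA$. On the other hand, $G_j(T)=T_b=k$, each $\theta_j$ is the identity on it, and $G_0(f)\neq0$. By lemma \ref{lem:ghost}, every non-zero multiple of $f$ has length at least $n$. In particular, $f\notin[\AA]$.

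\emph{Step 5: $\K_r$ holds for $r<n$.} Let $\varphi$ have length less than $n$. Passing to matrix entries, we may assume that its source and its target each lie in $\EE_0$ or equal $W$ or $T$. If $\varphi$ goes from $W$ to $T$, it is zero by step 4. Otherwise, we show that its image $I$ lies in $\AA$.

Evaluation at $n$ and at $d$ is exact and vanishes on $\AA$, so $I_n=I_d=0$. The image inherits (i) from the target. It inherits (ii) unless the target is $T$, and (iii) unless the source is $W$. If the source is $W$, then $I_n\to I_a$ is onto. So $I_a=0$, and $I_b=0$ by (ii). If the target is $T$, then $I_c\to I_d$ is injective. So $I_c=0$, and $I_b=0$ by (iii). In all cases $I$ satisfies (i)--(iii), so $I\in\AA$.
\end{proof}

\subsection{First-order axioms}
We regard pairs $(\EE,\AA)$ as structures with sorts for objects and morphisms, relations for composition and addition, and predicates for conflations and for $\AA$. The axioms of an exact category, the axioms \textbf{P1}--\textbf{P4}, and each $\K_r$ and $\K_r^0$ are first-order sentences. So is the condition that every object has a projective resolution of length at most two.

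We use Auslander's formula for exact categories \cite[\S3]{HKvR}. Let $\EE^+$ be the category of functors $\coker\yo(g)$, with $g$ an admissible morphism of $\EE$. It is an exact category with enough projectives and global dimension at most two. The Yoneda functor $\yo\colon\EE\to\EE^+$ has an exact left adjoint $L$, which is the quotient by a two-sided admissibly percolating subcategory. Consequently, the morphisms inverted by $L$ admit pullbacks along all morphisms and are stable under them \cite[\S6]{HvR}.

\begin{proof}[Proof of theorem \ref{thm:B}\textup{(2)}]
Given $(\EE,\AA)$, let $\AA^+=L^{-1}(\AA)$, which is a Serre subcategory of $\EE^+$. We claim that $g\colon M\to M'$ lies in $[\AA^+]$ if and only if $Lg\in[\AA]$. One direction is clear. For the other, suppose that $Lg$ factors through $A\in\AA$. Then $g$ factors through the pullback of the unit $M'\to\yo LM'$ along $\yo A\to\yo LM'$. As $L$ inverts the unit, it sends this pullback to $A$. This proves the claim.

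Since $L$ preserves triangular sequences, $\K_r$ and $\K_r^0$ pass from $(\EE,\AA)$ to $(\EE^+,\AA^+)$. The quotient functor of $(\EE^+,\AA^+)$ factors as $L$ followed by an exact functor vanishing on $\AA$. It therefore annihilates $\yo(f)$ whenever $Q(f)=0$. Thus propositions \ref{prop:obj} and \ref{prop:mor} yield, for each $r$, a pair of global dimension at most two that satisfies $\K_r^0$ but not all $\K_s^0$. They also yield one that satisfies $\K_r$ but not all $\K_s$.

Suppose that a finite set of sentences characterized either property in this class of pairs. By corollary \ref{cor:axioms} and the compactness theorem, these sentences would follow from a single $\K_r$, respectively $\K_r^0$. That axiom would then imply all the others, which is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}\textup{(3)}]
From the quiver of \S\ref{sub:long}, delete the vertices $a,\dots,e$, and add a vertex $\omega$ with an arrow $\omega\to0$. Let $\FF_0$ consist of the representations satisfying (i) and $E_\omega=0$. The representation $J=[\omega,n-1]$ is injective, and $\Hom(J,\FF_0)=0$. Take as conflations the short exact sequences that stay exact under $\Hom(J,-)$. The objects $E\oplus J^p$ with $E\in\FF_0$ form an exact category $\FF$. Its conflations are, up to isomorphism, the direct sums of short exact sequences in $\FF_0$ and split sequences. Let $\AA=\{E\in\FF\mid E_n=0\}$.

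\emph{All assertions of theorem \ref{thm:HvR} hold.} For $E\in\FF_0$, let $E^i\subseteq E$ be the part supported at the vertices $j,j'$ with $j\geq i$. The inclusion $E^1\to E^0=E$ is an $\AA^{-1}$-inflation. For $1\leq i<n$, obtain $\widetilde E$ from $E^i$ by replacing $u\colon E_i\to E_{i'}$ with $(u,1)\colon E_i\to E_{i'}\oplus E_i$. Then $E^{i+1}\inflation\widetilde E\deflation E^i$ is a weak isomorphism. As $J\in\AA$, the natural map $[n,n]\otimes E_n\to E$ is a weak isomorphism for every $E\in\FF$.

This gives \textbf{F}. It also shows that $E\mapsto E_n$ identifies both $\FF[S_\AA^{-1}]$ and $\FF/\AA$ with the category of finite-dimensional vector spaces. A morphism of $\FF_0$ vanishing at $n$ has its image in $\AA$, and morphisms to or from $J$ lie in $[\AA]$. So assertion (2) holds as well.

\emph{The weak isomorphisms in \textup{\textbf{F}} must be long.} Let $\varphi_n\colon[0,n]\to J$ be the identity at $0,\dots,n-1$. Suppose that $\varphi_ns=0$, where $s$ is a composite of $m$ morphisms, each an $\AA^{-1}$-inflation or an $\AA^{-1}$-deflation. Dividing by the subrepresentation generated at $\omega$ defines an exact functor $\pi\colon\FF\to\FF_0$. It sends $\AA$ to representations on which $t=0$. Hence $t^m$ annihilates the cokernel of $\pi(s)$, formed among all representations. But this cokernel is $[0,n-1]$, so $m\geq n$.

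Now take a non-principal ultraproduct of these pairs over $n$. By \L o\'s's theorem, no weak isomorphism annihilates the class of $(\varphi_n)$. By lemma \ref{lem:F}, the weak isomorphisms of the ultraproduct do not form a right multiplicative system. The class of pairs in question is therefore not closed under ultraproducts, and so it is not first-order axiomatizable.
\end{proof}

\end{document}
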